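# Adaptive Inference on General Graphical Models by Reversible Rotations

Claude

*Autonomous unpublished manuscript*

## Abstract

When a graphical model changes slightly, one would like to obtain its new marginals without repeating the whole computation. Acar, Ihler, Mettu and Sümer showed that, for a factor graph with a spanning tree, each marginal query and each change takes expected $O(\alpha^\beta\log n)$ time. Here $\alpha$ is a constant and $\beta$ is the size of the largest cut defined by a tree edge. Their argument rests on the analysis of dynamic tree contraction. We give a short proof from first principles. One random ranking of the vertices determines the cluster tree. Rotations bring any vertex to the root, where queries and changes are immediate, and the ranking tells us how to undo them.

## 1 Introduction

Learning algorithms and studies of protein structure often perform inference on a long series of models, each differing from the last in a factor or an edge. *Adaptive inference* asks for a data structure that follows such changes and answers marginal queries along the way. Delcher *et al.* [10] achieved logarithmic time for changes of evidence in tree-structured models, and Acar *et al.* [3] allowed the tree itself to change.

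Acar *et al.* [4] then treated graphs with cycles. Their input is a factor graph with $n$ vertices, degree at most $k$ and domain size at most $d$, together with a spanning tree. Let $\alpha=d^{k+1}$, and let $\beta$ be the size of the largest cut defined by a tree edge. They build a cluster tree in $O(\alpha^\beta n)$ time and support each query and each change in expected $O(\alpha^\beta\log n)$ time. The hard step is to keep the cluster tree shallow while tree edges are inserted and deleted, and for this they rely on RC-trees [2].

In this paper we prove the same theorems, with the same operations and without amortization, using no earlier result on dynamic trees. We rank the vertices at random, once. The root of a cluster is the vertex nearest to its top-ranked vertex, among those whose removal leaves every subcluster with at most two outgoing tree edges. A procedure *lift* rotates a given vertex to the root, and a procedure *sink* rotates it back (Sec. 4). Each basic operation consists of one or two lifts, a local step at the top of the tree, and one or two sinks.

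The main observation is that sink retraces lift exactly, using only the ranks. The cost of rebalancing after a change is therefore the depth of the affected vertices in the *new* tree. So a single depth estimate, which takes three paragraphs, replaces both the analysis of contraction rounds and the analysis of how a change spreads through them. Marginals are only ever read at the root, so the downward messages of [4] are not needed either.

## 2 Background

### 2.1 Factor Graphs

A factor graph $G$ is a bipartite graph on variables and factors. Each factor is a table indexed by the values of its neighbors, and $G$ represents the product $g(X)$ of its factors. For a factor $v$, let $\psi_v$ be its table and $X_v$ its set of neighbors. For a variable $v$, let $\psi_v\equiv1$ and $X_v=\{v\}$.

The graph has $n\ge2$ vertices. As in [4], the degree bound $k$ and the domain bound $d\ge 2$ are constants, arithmetic has unit cost, and the *characteristic* is $\alpha=d^{k+1}$.

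The user supplies a forest $T$ consisting of a spanning tree of each component of $G$. Its edges are the *tree edges*. Removing a tree edge splits its tree in two, and its *cut* is the set of edges of $G$ between the two parts. The *measure* $\beta$ is the largest size of such a cut, or 1 if there are no edges. It need not be constant.

### 2.2 Marginalization and Changes

A *query* at a vertex $v$ asks for $g^v(X_v)=\sum_{X\setminus X_v}g(X)$. A *change* replaces a factor, or inserts or deletes a tree or non-tree edge. An edge change comes with a new table for its factor endpoint, and it must leave $T$ a spanning forest. To remove a tree edge that lies on a cycle, the user *exchanges* it for another edge across its cut, which also counts as one change.

For a change, $k$ and $\beta$ bound the model both before and after. The operations are chosen without access to our random choices. They may depend on earlier answers, since the answers do not depend on those choices.

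### 2.3 Dynamic Trees for Adaptive Inference

RC-trees [2] record the rounds of a randomized tree contraction [14]. Their analysis bounds both the number of rounds and the effect of an edge change on each round (see also [1]). The later treatment of adaptive inference by Sümer *et al.* [17] is also based on contraction. So are topology trees [12], the original implementation of top trees [5], and UFO trees [11], all of which repair a hierarchy level by level. Splay top trees [13] and the dynamic forests of Berendsohn [7] avoid the levels, but their bounds are amortized and their trees may be deep. They therefore do not give the theorems of [4].

Our construction is closest to [7]. The cluster trees below are the Steiner-closed, or 2-cut, search trees of Bose *et al.* [9] and Berendsohn and Kozma [8], and the condition for a legal rotation is from [8]. Our lift is the MoveToRootTT heuristic of [7], which also links and cuts at the root.

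Balancing by random ranks, and sinking a vertex as the reverse of raising it, come from the treaps of Seidel and Aragon [16]. Random ranks on the vertices of a tree also appear in [6]. Our depth estimate is a backwards analysis in the sense of Seidel [15]. Cluster functions, their recurrence, and the double counting in Lemma 4.1 follow [4]. We prove everything that we use. To our knowledge, the new ingredients are the balance rule of Sec. 4 and its analysis.

## 3 Hierarchical Clustering and Inference

### 3.1 Hierarchical Clustering

Connectivity and components refer to $T$ unless we say otherwise. An *exit* of a vertex set is a tree edge with exactly one endpoint in the set. A *piece* is a nonempty connected set with at most two exits.

A *cluster tree* of a piece $C$ has a root $r\in C$ such that every component of $C-r$ is a piece. The subtrees of $r$ are cluster trees of these components. The *cluster* $\bar v$ consists of $v$ and its descendants, and $e(v)$ denotes its number of exits.

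We keep one cluster tree for each component of $T$. This is a hierarchical clustering of the kind used in [4]. There are $n$ nested clusters, each identified by a vertex that has a tree edge to every child cluster. As with RC-trees, only non-tree edges can join disjoint clusters.

Let $c_1,\dots,c_j$ be the children of $v$. Each $\bar c_i$ has exactly one exit to $v$, and its other exit, if any, is an exit of $\bar v$. Hence $e(c_i)\in\{1,2\}$ and $\sum_i e(c_i)\le k+2$.

The *boundary* $\partial C$ is the set of all edges of $G$ with exactly one endpoint in $C$. Let $X_C$ be the set of variables incident to these edges. The *cluster function* $\varphi_C(X_C)$ is the product of the factors in $C$, summed over the variables in $C\setminus X_C$. Write $E(v)$ for the set of edges at $v$, and put

$$Y_v=X_v\cup\bigcup_i X_{\bar c_i},\qquad \Psi_v(Y_v)=\psi_v\prod_i\varphi_{\bar c_i}.$$

Then

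$$\partial\bar v=E(v)\,\triangle\,\partial\bar c_1\,\triangle\cdots\triangle\,\partial\bar c_j,\qquad \varphi_{\bar v}=\sum_{Y_v\setminus X_{\bar v}}\Psi_v. \tag{1}$$

For the first identity, partition the vertices into $\{v\}$, the child clusters, and the complement of $\bar v$. An edge between different parts occurs in exactly two of the lists $E(v),\partial\bar c_1,\dots,\partial\bar c_j,\partial\bar v$, and any other edge occurs in none.

For the second, a variable summed out in $\varphi_{\bar c_i}$ lies in $\bar c_i$ together with all its neighbors. It occurs in no other term of $\Psi_v$, so its sum can be moved in front of the product. The variables of $\bar v\setminus X_{\bar v}$ that remain to be summed are exactly those of $Y_v\setminus X_{\bar v}$.

### 3.2 Computing Marginal Distributions

Suppose that $v$ is the root of the cluster tree of its component. The same interchange of sums and products gives

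$$g^v(X_v)=Z\sum_{Y_v\setminus X_v}\Psi_v, \tag{2}$$

where $Z$ is the product of the numbers $\varphi_C$ over the other components $C$ of $G$. If $G$ is connected, $Z=1$.

## 4 A Cluster Tree Data Structure

Fix a uniformly random ranking of the vertices. The *leader* of a set is its highest-ranked vertex. Each vertex is *annotated* with the leader, exits, boundary and function of its cluster. By (1), an annotation can be computed from those of the children.

A child $c$ of $p$ is *leading* if $\bar c$ contains the leader of $\bar p$. It is *blocked* if $e(c)<e(p)$, that is, if $e(c)=1$ and $e(p)=2$. Our balance rule is that every vertex should be settled, in the following sense.

> A vertex is **settled** if it is the leader of its cluster or its leading child is blocked.

For a given forest and ranking, this property depends only on the vertex and its cluster.

Every piece $C$ has exactly one possible settled root. If $C$ has at most one exit, any vertex can be the root and no child is blocked, so the settled root is the leader. If $C$ has two exits, the possible roots form the path $P$ between their endpoints in $C$: removing any other vertex leaves a component with three exits. A child of such a root is blocked exactly when its cluster misses $P$. So the settled root is the vertex of $P$ nearest to the leader.

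It follows that $C$ has a unique cluster tree in which all vertices are settled, its *canonical tree* $D(C)$. Between operations we store the canonical tree of each component of $T$. If $C$ has at most one exit and $v\in C$, we write $D(C,v)$ for the cluster tree with root $v$ and canonical subtrees.

**Rotations:** Let $c$ be an unblocked child of $p$. To *rotate* $c$, put $c$ in the place of $p$ and make $p$ its child. If a former child of $c$ has a cluster with an exit to $p$, hand that child over to $p$. We say that $c$ is *promoted* and $p$ is *demoted*.

Only two clusters change, and we recompute their annotations. The vertex $c$ receives the old $\bar p$, and $p$ receives its own component of $\bar p-c$. The exits of this component are one edge to $c$ and the exits of $\bar p$ that do not start in the old $\bar c$. (A cluster that is handed over has exits to $c$ and $p$, and hence no others.) The new exit counts are therefore

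$$e'(c)=e(p),\qquad e'(p)=e(p)+2-e(c). \tag{3}$$

Since $e(p)\le e(c)\le2$, we have $e'(c)\le e'(p)\le2$. Thus the result is a cluster tree in which $p$ is unblocked, and rotating $p$ restores the old tree.

**Lifting and sinking:** The following procedures act on the cluster tree of a piece with at most one exit. This may be a subtree of a larger tree, in which case "root" means the root of the subtree.

```
lift(v):
  while v is not the root:
    w := parent of v
    while v is blocked: rotate w
    rotate v

sink(v):
  while v is not settled:
    w := leading child of v
    rotate w
    while w is not settled: rotate the leading child of w
```

**Querying a vertex or replacing a factor:** Lift the vertex. Evaluate (2), or replace its table and recompute its annotation. Then sink it.

**Inserting or deleting an edge $(u,v)$:** Let $K$ be the component of $T-u$ that contains $v$.

1. Lift $u$ in the tree of its component. Then lift $v$ in the tree of $K$, so that $v$ becomes a child of $u$ or the root of a separate tree.
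2. Change the model. If a tree edge is inserted, make $v$ a child of $u$. If a tree edge is deleted, detach $v$ from $u$. In all cases, recompute the annotations of $v$ and then $u$.
3. Sink $v$ in the tree of $K$. Then sink $u$.

### 4.1 Correctness and Efficiency

We bound the cost of one annotation, the number of rotations in terms of depth, and finally the depth.

**Lemma 4.1 (Cluster Cost)** *Given the annotations of the children of $v$, the annotation of $v$ and the sum in (2) can be computed in $O(\alpha^\beta/\beta)$ time.*

**Proof:** The tree path between the endpoints of a boundary edge of $C$ uses an exit of $C$, so the edge lies in the cut of that exit. Hence $|\partial C|$ is at most $\beta$ times the number of exits. The lists $E(v),\partial\bar c_1,\dots,\partial\bar c_j,\partial\bar v$ thus have total length at most $k+(k+4)\beta$. Each edge in them occurs twice and has one variable endpoint, so

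$$|Y_v|\le 1+\tfrac12\bigl(k+(k+4)\beta\bigr).$$

Running through all assignments to $Y_v$ takes $O(\beta\, d^{(k+4)\beta/2})$ time, including table indexing. This dominates the work on lists and leaders. For $k\ge3$ it is $O(\beta\,d^{-\beta/2}\alpha^\beta)=O(\alpha^\beta/\beta)$. For $k\le2$ the graph consists of paths and cycles, so $\beta\le2$ and the time is constant. ∎

**Lemma 4.2 (Reversal)** *Let $C$ be a piece with at most one exit, and let $v$ have depth $\ell$ in $D(C)$. Then lift$(v)$ turns $D(C)$ into $D(C,v)$ with $\ell$ rotations, and sink$(v)$ turns $D(C,v)$ into $D(C)$ with $\ell$ rotations.*

**Proof:** While $v$ is blocked we have $e(w)=2$, so $w$ is neither the root nor blocked. The only exit of $\bar v$ then goes to $w$, so $v$ remains a child of $w$ when $w$ is rotated. Thus every rotation in lift is legal and raises $v$ by one level.

Call a rotation *good* if afterwards the demoted vertex is settled and is the leading child of the promoted vertex. Rotating a child $c$ of a settled vertex $p$ is always good. This is clear if $p$ is the leader of $\bar p$. Otherwise the leading child $b$ of $p$ is blocked, so $b\ne c$ and $e(p)=e(c)=2$. By (3), $e'(p)=2$, and $b$ remains a blocked child of $p$ whose cluster contains the leader.

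Consider one pass through the outer loop of lift, and assume that all vertices other than $v$ are settled when it starts. The rotations of $w$ demote settled vertices, so they are good. The rotation of $v$ is good as well:

- If $w$ was not rotated, it is still settled, and the previous paragraph applies.
- Otherwise, let $p$ be the last vertex demoted by $w$, now its leading child. That rotation unblocked $v$, so it left $e(w)\le1$. By (3) it also left $e(p)=e(w)$, and since $p$ is a child, both equal 1. Rotating $v$, which has $e(v)=1$, now makes $e(w)=2$. So $p$ becomes a blocked child of $w$, and its cluster still contains the leader.

The pass therefore ends with all vertices other than $v$ settled. By induction, all rotations are good and lift ends at $D(C,v)$.

After a good rotation the promoted vertex is unsettled, because its leading child is unblocked, and rotating that child undoes the rotation. So if sink is given the tree at the end of a pass, it enters its outer loop, selects the same $w$, and undoes the rotation of $v$. Its inner loop undoes the rotations of $w$ and stops exactly at the tree where the pass began, in which $w$ is settled. Thus sink undoes the passes one by one. It stops at $D(C)$, where $v$ is settled. ∎

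Note that sink needs no record of an earlier lift. It works on $D(C,v)$ however that tree was obtained.

**Lemma 4.3 (Depth)** *Let $h(T)$ be the largest depth of $D(C)$ over all pieces $C$ of $T$. Then $\mathbb E\,h(T)\le10\log_2(n+1)$.*

**Proof:** Let $N_v$ be the number of vertices that are the leader of some piece containing $v$. Suppose that in a canonical tree $m$ is the leader of $\bar p$ and $p\ne m$. The leading child of $p$ is blocked, so its cluster has one exit. That child has no blocked children and is settled, so it is $m$. Thus each vertex leads at most two clusters. The clusters of the ancestors of $v$ are pieces containing $v$, so $h(T)\le2\max_vN_v$.

Fix $v$. Call an element $m$ of a vertex set $R$ *isolated* if some piece containing $v$ meets $R$ in $m$ alone. We claim that **at most four elements of $R$ are isolated**. Root the component of $v$ in $T$ at $v$, and list its elements of $R$ in preorder as $m_1,\dots,m_s$. A piece containing $v$ is obtained by deleting at most two full subtrees, and each subtree meets the list in an interval. So if $m_i$ is isolated and $1<i<s$, one subtree meets $R$ in exactly $\{m_1,\dots,m_{i-1}\}$ and another in exactly $\{m_{i+1},\dots,m_s\}$. If $m_j$ were also isolated, with $i+1<j<s$, the subtrees giving $\{m_1,\dots,m_{j-1}\}$ and $\{m_{i+1},\dots,m_s\}$ would intersect without being nested. This is impossible, so there are at most two isolated elements besides $m_1$ and $m_s$.

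Now reveal the ranking from the bottom up. When the set $R$ of the $t$ highest-ranked vertices remains, its lowest-ranked member is uniform in $R$, whatever has been revealed. This member counts toward $N_v$ exactly when it is isolated in $R$, which has conditional probability at most $4/t$. Hence

$$\mathbb E\,2^{N_v}\le\prod_{t=1}^n\Bigl(1+\frac4t\Bigr)\le\prod_{t=1}^n\Bigl(1+\frac1t\Bigr)^4=(n+1)^4 .$$

Summing over $v$ gives $\mathbb E\,2^{h(T)/2}\le(n+1)^5$, and Jensen's inequality completes the proof. ∎

We can now prove Theorems 1 and 2 of [4].

**Theorem 1 (Hierarchical Clustering)** *Let $G$ be a factor graph with $n$ vertices, characteristic $\alpha$, and measure $\beta$ with respect to a spanning forest $T$. The annotated canonical trees of the components of $T$ can be built in $O(\alpha^\beta n)$ time. They have $n$ clusters in total and expected depth $O(\log n)$.*

**Proof:** The depth bound is Lemma 4.3. To build the trees we add vertices one at a time, keeping a cluster tree for each component of the added vertices.

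For a vertex $v$ not yet added, let $\delta(v)$ be the number of exits of the component that adding $v$ would create. This equals the degree of $v$ in $T$ minus the number of adjacent components with a single exit. If $\delta(v)\le2$, we may add $v$ as the parent of the roots of the adjacent components. When $\delta(v)=1$, doing so lowers $\delta$ by one at the far end of the new component's exit. No other value of $\delta$ ever changes. With a pointer from each exit to the root of its component, an addition takes constant time plus one annotation.

Scan the vertices from lowest rank to highest. On reaching $m$, leave it *waiting* if $\delta(m)\ge3$, and otherwise add it. If adding $m$ lowers $\delta(w)$ to 2 for a waiting vertex $w$, add $w$ as well. Adding $w$ changes no value of $\delta$, so after each step every waiting vertex has $\delta\ge3$.

The vertex $m$ outranks all vertices scanned before it, so it is settled. The vertex $w$ is settled because $m$ is its leading child and is blocked. No vertex is waiting at the end: if we root the trees of $T$ arbitrarily, a deepest waiting vertex would have all its proper descendants added, and hence $\delta\le1$. So we obtain the canonical trees, and Lemma 4.1 gives the time bound. ∎

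**Theorem 2 (Marginal Queries and Dynamic Changes)** *In the setting of Theorem 1, every marginal query and every change takes expected $O(\alpha^\beta\log n)$ time, and leaves the annotated canonical trees of the current model.*

**Proof:** Queries and factor replacements are correct by (1), (2) and Lemma 4.2, because a root belongs to no cluster but its own.

Consider the insertion or deletion of an edge $(u,v)$, and let $T'$ be the new forest. The forests $T-u$ and $T'-u$ are equal, and $K$ has at most one exit in each of $T$ and $T'$. After $u$ is lifted, $K$ carries the tree $D(K)$, so Lemma 4.2 applies to the second lift too.

After step 1, all vertices other than $u$ and $v$ are settled, and their clusters contain neither $u$ nor $v$. The change touches no factor in these clusters and no edge incident to them. They therefore keep their annotations, and their roots remain settled.

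After step 2, the subtree of $v$ is thus $D(K,v)$ with respect to $T'$, and sinking $v$ makes it $D(K)$. The tree of $u$ is then $D(C,u)$, where $C$ is the component of $u$ in $T'$, and sinking $u$ makes it $D(C)$.

By Lemma 4.2, each of these operations performs at most $2h(T)+2h(T')$ rotations, where $T'=T$ if the forest is unchanged. A rotation, together with the tests that select it, takes constant time plus two annotations. Both forests are independent of the ranking, so Lemmas 4.1 and 4.3 bound the expected time by $O((\alpha^\beta/\beta)\log n)$.

To supply $Z$ in (2), keep a fixed balanced binary tree of products with one leaf per vertex. Between operations, the leaf of $r$ holds $\varphi_{\bar r}$ if $r$ is the root for its component, and 1 otherwise. This tree is built in $O(n)$ time, and a change alters at most four leaves. Altering a leaf, or multiplying all leaves but one, takes $O(\log n)$ time.

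Finally, an exchange reduces to at most $2\beta$ edge changes. Step 1 for the outgoing tree edge exhibits its cut as $\partial K$, and step 3 restores the tree. Delete the edges of this cut, the tree edge last. Then insert the edges of the new cut, the new tree edge first. Each affected factor may carry an arbitrary table until its last change. Every intermediate graph and forest arises by deleting edges from the initial or the final one, so the bounds $k$ and $\beta$ hold throughout. The expected total is $O(\alpha^\beta\log n)$. ∎

## 5 Conclusion

We have given a self-contained proof that a general factor graph supports marginal queries and changes in expected $O(\alpha^\beta\log n)$ time each, after $O(\alpha^\beta n)$ preprocessing. The dynamic part of the proof rests on two facts: sinking a vertex reverses lifting it, and the pieces containing a given vertex isolate at most four elements of any set.
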